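\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\newtheorem{propositionletter}[theoremletter]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\La}{\Lambda}
\newcommand{\ld}{\mathrm{L}}
\newcommand{\fsym}[1]{\mathsf{FSym}(#1)}
\newcommand{\falt}[1]{\mathsf{FAlt}(#1)}
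\newcommand{\sym}[1]{\mathsf{Sym}(#1)}
\newcommand{\shuf}[1]{\mathsf{Shuffler}(#1)}
\newcommand{\jug}[2]{\mathsf{Shuffler}_{#1}(#2)}
\newcommand{\gra}{\mathcal{G}}
\newcommand{\leaf}{\mathfrak{l}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\pos}{pos}

\title{Rigidity of lampshufflers under integrable measure equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a group of polynomial growth which is not virtually cyclic. We prove that every finitely generated group $\ld^1$ measure equivalent to the lampshuffler $\shuf{H}$ is, modulo a finite normal subgroup, a permutation group containing the infinite alternating group. Up to finite index, it is a group of translations of a nilpotent group extended by permutations that preserve almost every site. This is new even for quasi-isometries. It follows that $\shuf{H}$ is not $\ld^1$ measure equivalent to any wreath product with infinite base, nor to any solvable or residually finite group, and that $\shuf{H}$ and $\shuf{K}$ are $\ld^1$ measure equivalent exactly when $K$ has polynomial growth and the same Carnot group as $H$. The main step shows that an integrable coupling between two such lampshufflers canonically identifies the sets they shuffle.
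\end{abstract}

{\small\noindent\textbf{MSC-classification:} Primary 37A20; Secondary 20F65, 20F69, 20B35.}

\tableofcontents

\section{Introduction}

For a set $V$, write $\fsym{V}$ for the group of finitely supported permutations of $V$ and $\falt{V}$ for its subgroup of even permutations. Put $[r]=\{1,\dots,r\}$. This paper is about the following groups.

\begin{definition}
Given a group $H$ and an integer $r\ge1$, the \textit{lampjuggler} over $H$ is
\[
\jug{r}{H}=\fsym{H\times[r]}\rtimes H,
\]
where $H$ acts on $H\times[r]$ by left translations. For $r=1$, it is the \textit{lampshuffler} $\shuf{H}$.
\end{definition}

Together with wreath products, lampcloners and lampdesigners, they are basic examples of the halo products of Genevois and Tessera~\cite{GT24}.

\paragraph{Quantitative measure equivalence.}
All infinite countable amenable groups are orbit equivalent~\cite{OW80}. Asking the cocycles to be $\ld^p$ produces a scale of finer relations~\cite{BFS13,DKLMT22}, and quasi-isometric amenable groups are $\ld^\infty$ measure equivalent~\cite{Sha04}. Correia and Dumoncel~\cite{CD26} proposed to use this scale to measure how different two halo products are. They proved that an $\ld^p$ orbit equivalence between $H$ and $K$ induces one between $\jug{r}{H}$ and $\jug{r}{K}$, and they found the critical exponent when $H$ and $K$ have polynomial growth of different degrees.

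Their obstructions come from the isoperimetric profile. They give no information when the profiles agree, as they do for the lampshufflers over $\Z^4$ and over the Heisenberg group, or for $\shuf{\Z^d}$ and $\Z\wr\Z^d$. It is asked in~\cite[Section~5]{CD26} whether certain lampshufflers and wreath products with equal profiles are $\ld^p$ orbit equivalent for every $p$.

\paragraph{Quasi-isometric rigidity.}
Over one-ended finitely presented bases, Genevois and Tessera classified lampshufflers up to quasi-isometry and distinguished them from several other halo products~\cite{GT24}. Less is known about an arbitrary group $\La$ quasi-isometric to a lampshuffler. They showed that $\La$ has an almost malnormal family of subgroups quasi-isometric to the base. When the base is nilpotent and $\La$ is assumed elementary amenable, they deduced that $\La$ is the semi-direct product of a locally finite group by a group quasi-isometric to the base. This leaves the locally finite group undetermined. For wreath products, the algebraic structure of the lamps cannot be recovered at all~\cite{Dyu00}.

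\paragraph{The main question of the paper.}
Both lines of work lead to the following problem.

\begin{question}
Which finitely generated groups are $\ld^1$ measure equivalent to a lampshuffler?
\end{question}

\paragraph{A rigidity theorem.}
Over bases of polynomial growth, we show that an integrable coupling remembers the alternating group.

\begin{theoremletter}[see Section~\ref{sec:rigidity}]\label{thm:main}
Let $H$ be a finitely generated group of polynomial growth which is not virtually cyclic, let $r\ge1$ and let $p\in[1,\infty]$. Let $\La$ be any finitely generated group which is $\ld^p$ measure equivalent to $\jug{r}{H}$. Then there are a finitely generated torsion-free nilpotent group $K$, an integer $r'\ge1$ and a morphism $\rho\colon\La\to\sym{I}$, where $I=K\times[r']$, such that:
\begin{enumerate}[label=(\roman*)]
\item the kernel of $\rho$ is finite;
\item a finite index subgroup of $\rho(\La)$ is equal to $N\rtimes K$, where $K$ acts by translations and
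\[
\falt{I}\ \leqslant\ N\ \leqslant\ \fsym{I}\cdot\prod_{K}\sym{[r']};
\]
\item $K$ is $\ld^p$ measure equivalent to $H$.
\end{enumerate}
In particular, this holds for every finitely generated group quasi-isometric to $\jug{r}{H}$.
\end{theoremletter}

Here the unrestricted product is the group of permutations preserving each set $\{k\}\times[r']$. The first consequence separates lampjugglers from the other families of halo products, whatever their bases.

\begin{corollaryletter}\label{cor:types}
For $H$ as in Theorem~\ref{thm:main}, the group $\jug{r}{H}$ is not $\ld^1$ measure equivalent to a finitely generated group of any of the following kinds:
\begin{itemize}
\item a residually finite, virtually solvable or torsion-free group;
\item a wreath product or a lampdesigner, with non-trivial lamp group and infinite base;
\item a lampcloner over a finite field.
\end{itemize}
\end{corollaryletter}

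Thus $\shuf{\Z^d}$ and $\Z\wr\Z^d$ are not $\ld^1$ measure equivalent for $d\ge2$, although they have the same growth and the same isoperimetric profile. The second consequence is a classification.

\begin{corollaryletter}\label{cor:class}
Let $H$ be as in Theorem~\ref{thm:main}, let $H'$ be any finitely generated group, and let $r_1,r_2\ge1$. If $\jug{r_1}{H}$ and $\jug{r_2}{H'}$ are $\ld^p$ measure equivalent with $p\ge1$, then so are $H$ and $H'$. The two lampjugglers are $\ld^1$ measure equivalent if and only if $H'$ has polynomial growth and the Carnot groups associated with $H$ and $H'$ are isomorphic.
\end{corollaryletter}

The exponent $1$ cannot be lowered. Indeed, by~\cite{DLIT25,CD26}, lampshufflers over nilpotent groups of the same growth degree are $\ld^p$ orbit equivalent for all $p<1$. The product $\prod_K\sym{[r']}$ cannot be removed from Theorem~\ref{thm:main} either.

\begin{propositionletter}\label{prop:example}
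For $d\ge2$, there is a finitely generated group quasi-isometric to $\shuf{\Z^d}$ which is not isomorphic to any lampjuggler up to finite index and finite kernel.
\end{propositionletter}

\paragraph{Couplings between lampjugglers.}
A lampjuggler $G=\jug{r}{H}$ acts on its set of \textit{labels} $H\times[r]$ and on its set of \textit{leaves} $G/H$. Theorem~\ref{thm:main} rests on the fact that integrable couplings preserve both actions.

\begin{theoremletter}[see Section~\ref{sec:taut}]\label{thm:taut}
Let $H,K$ be finitely generated, torsion-free, non-cyclic nilpotent groups and let $r,r'\ge2$. For every integrable coupling $\Omega$ between $G=\jug{r}{H}$ and $G'=\jug{r'}{K}$, there are essentially unique measurable $(G\times G')$-equivariant families of bijections
\[
\Phi_\omega\colon G/H\to G'/K,\qquad \Psi_\omega\colon H\times[r]\to K\times[r']\qquad(\omega\in\Omega).
\]
\end{theoremletter}

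\paragraph{About the proofs.}
The existence of $\Phi$ is a measured version of the preservation of leaves by quasi-isometries~\cite{GT24}. The coarse topology used there does not apply to unbounded cocycles. We use instead hypercontractivity on a cube of lamp configurations, in the manner of~\cite{KKL88,Bou02}, and the ergodic theorem along lines, as in~\cite{Aus16}. The bijection $\Psi$ records which label moves on one side when a label is carried far away on the other.

The passage from self-couplings to an action of the unknown group is Furman's method~\cite{Fur99}, further developed in~\cite{Kid10,BFS13}. The first finitely supported permutation is found by combining an exchangeability argument from~\cite{AFP16} with a theorem of Ab\'ert~\cite{Abe05}. Finiteness of the kernel is a counting argument modelled on the Garden of Eden theorem of Moore and Myhill.

\paragraph{Plan of the paper.}
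Section~\ref{sec:prelim} collects conventions and elementary lemmas. Section~\ref{sec:drift} shows that couplings between lampjugglers have a non-degenerate drift. Theorem~\ref{thm:taut} is proved in Section~\ref{sec:taut} and Theorem~\ref{thm:main} in Section~\ref{sec:rigidity}. The applications are in Section~\ref{sec:appl}, and Section~\ref{sec:questions} lists what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Finitely generated groups carry finite symmetric generating sets, word lengths $|\cdot|$ and left-invariant metrics. Balls are written $B(h,n)$, or $B(n)$ when centred at $1$. The letter $C$ denotes constants depending only on the groups and cocycles under study.

A family of real random variables is \textit{tight} if it is bounded in probability, uniformly over the family. In a family of random finite subsets $Z,Z'$ of a group, we say that $Z$ is \textit{near} $Z'$ if $\max_{z\in Z}d(z,Z')$ is tight. For random variables, $O(\cdot)$ and $o(\cdot)$ are meant in probability unless stated otherwise, and ``w.h.p.'' means with probability tending to $1$.

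We use three facts about a finitely generated nilpotent group of growth degree $D$.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} The ratio $|B(n)|/n^D$ has a positive limit~\cite{Pan83}. So balls are doubling and F\o lner.
\item\label{N2} If $|g|=o(n)$ and $|h|=O(n)$, then $|h^{-1}gh|=o(n)$. This follows from the description of word length in exponential coordinates~\cite{Gui73}.
\item\label{N3} An element of length $n$ is a product of at most $C$ powers $s^j$ of generators, with $|j|\le Cn$~\cite[Section~3]{Aus16}.
\end{enumerate}

\subsection{Lampjugglers}

If $H_0$ has index $j$ in $H$, then $\jug{rj}{H_0}$ has index $j$ in $\jug{r}{H}$. By Gromov's theorem~\cite{Gro81}, we may therefore assume until the end of Section~\ref{sec:rigidity} that
\[
H\text{ is torsion-free, nilpotent and not cyclic, and } r\ge2.
\]
Both the growth degree $D$ of $H$ and the rank of its abelianization are then at least $2$. Put $V=H\times[r]$, $L=\fsym{V}$ and $G=L\rtimes H$, and let $\pi\colon G\to H$ be the projection. We generate $G$ by the generating set $S_H$ of $H$ and the transpositions of $(1,i)$ and $(s,j)$ for $s\in S_H\cup\{1\}$.

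The set $\{h\}\times[r]$ is the \textit{site} $h$, and distances in $V$ are distances between sites. An element $g=\sigma h$, with $\sigma\in L$, consists of a cursor at $h$ and a configuration in which the position $v$ carries the label $\sigma(v)$. Let $\Delta(\sigma,\sigma')\subset H$ be the set of sites where two configurations differ, and put $\supp g=\Delta(1,\sigma)$. Then
\[
\supp g\subset B(|g|),\qquad |\supp g|\le 2|g|,\qquad \sum_{v\in V} d(v,\sigma^{-1}v)\le 2|g|.
\]

\begin{lemma}\label{lem:count}
Let $1\le t\le \ell$.
\begin{enumerate}[label=(\roman*)]
\item There are at most $(C\ell/t)^{Dt}$ tuples in $H^t$ of total length at most $\ell$.
\item There are at most $(C\ell/t)^{Ct}$ maps of the form $\sigma^{-1}|_Q$, where $|\sigma h|\le\ell$ for some $h\in H$ and $Q$ is a set of at most $t$ points moved by $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first number is at most $e^t\big(\sum_h e^{-t|h|/\ell}\big)^t$, which gives (i). For (ii), list $Q$ in the order in which a geodesic word reaches its points. Apply (i) to the increments of this list and to the displacements under $\sigma^{-1}$.
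\end{proof}

\subsection{Integrable measure equivalence}

A \textit{coupling} between countable groups $\Gamma$ and $\Gamma'$ is a non-zero standard measure space $\Omega$ with commuting free measure-preserving actions, having fundamental domains $X$ for $\Gamma'$ and $Y$ for $\Gamma$ of finite measure. We view $X$ and $Y$ as probability spaces. The condition
\[
xg:=(g,c(x,g))^{-1}x\in X
\]
defines a measure-preserving right action of $\Gamma$ on $X$ and a cocycle $c\colon X\times\Gamma\to\Gamma'$, with $c(x,gg_1)=c(x,g)c(xg,g_1)$. One defines $c'\colon Y\times\Gamma'\to\Gamma$ in the same way. The coupling is $\ld^p$ if the domains can be chosen so that all $|c(\cdot,g)|$ and $|c'(\cdot,g')|$ are in $\ld^p$, and \textit{integrable} means $\ld^1$. In that case $\E|c(x,g)|\le C|g|$. For $p\ge1$, being $\ld^p$ passes to finite index subgroups, to ergodic components and to compositions of couplings~\cite[Appendix~A]{BFS13}.

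A family of maps $\Psi_\omega$ from a $\Gamma$-set to a $\Gamma'$-set is \textit{equivariant} if $\Psi_{(g,g')\omega}=g'\Psi_\omega g^{-1}$. It amounts to a family indexed by $X$, or by $Y$, satisfying respectively
\begin{equation}\label{eq:equiv}
\Psi_x\,g=c(x,g)\,\Psi_{xg},\qquad g'\,\Psi_{yg'}=\Psi_y\,c'(y,g').
\end{equation}

Call a cocycle \textit{proper} if $g\mapsto c(x,g)$ almost surely has finite fibres. Cocycles of couplings are proper: since $\int_Y|\Gamma y\cap X|\,dy<\infty$, almost every $\Gamma$-orbit meets $X$ in a finite set. The fibre of $c(x,\cdot)$ through $g$ has the same size as the fibre of $c(xg,\cdot)$ through $1$. So for a proper cocycle and $\varepsilon>0$, there is $C_\varepsilon$ such that
\begin{equation}\label{eq:proper}
\Prob\big(c(x,g)\in Z(x)\big)\le\varepsilon+\E\min\big(1,C_\varepsilon|Z(x)|/|A|\big)
\end{equation}
for every measurable family of sets $Z(x)$, whenever $g$ is uniform in a finite set $A$ and independent of $x$. In particular $\E|c(x,A)|\ge|A|/C$.

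\begin{lemma}\label{lem:volume}
Let $p\colon X\times H_1\to H_2$ be an integrable cocycle between finitely generated nilpotent groups. Suppose that there are sets $Z(x)\subset H_2$ with $\E|Z|<\infty$, and $\delta>0$, such that
\begin{equation}\label{eq:range}
\E\Big|\bigcup_{h\in B(n)}p(x,h)Z(xh)\Big|\ge\delta|B(n)|\quad\text{for all large }n.
\end{equation}
Then the growth degrees satisfy $\deg H_1\le\deg H_2$. If they are equal, then for each non-zero morphism $\chi\colon H_2\to\R$ there is a generator $s$ such that $\lim\chi(p(x,s^n))/n$ is not almost surely zero.
\end{lemma}

A proper cocycle satisfies~\eqref{eq:range} with $Z=\{1\}$.

\begin{proof}
For large $A$, the indices $h$ with $|p(x,h)|>An$ or $Z(xh)\not\subset B(A)$ contribute at most $\delta|B(n)|/4$, by Markov's inequality and uniform integrability. The rest of the union lies in $B(An+A)$, which proves the inequality.

If all the limits vanish, the ergodic theorem and~\ref{N3} give $\E|\chi(p(x,h))|=o(n)$ uniformly on $B(n)$. For any $\varepsilon>0$, we can then also discard the $h$ with $|\chi(p(x,h))|>\varepsilon n$. What remains lies in $B(An+A)\cap\{|\chi|\le2\varepsilon n\}$. About $1/\varepsilon$ disjoint translates of this set fit in a ball of radius $O(n)$, so it has $O(\varepsilon n^{\deg H_2})$ elements. Hence the degrees are different.
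\end{proof}

\begin{lemma}\label{lem:icc}
Let $J$ be $V$ or $G/H$, and let $G$ preserve a probability measure on a space $Z$. If finite sets $Q_z(j)\subset J$ depend measurably on $z\in Z$ and satisfy $Q_{gz}(gj)=gQ_z(j)$, then $Q_z(j)\subset\{j\}$ almost surely.
\end{lemma}

\begin{proof}
The function $j'\mapsto\Prob(j'\in Q_z(j))$ tends to zero at infinity. It is invariant under the stabilizer of $j$, whose orbits in $J\setminus\{j\}$ are infinite.
\end{proof}

\begin{lemma}\label{lem:leafcoupling}
Let $\Omega$ be a coupling between $G$ and a group $\La$, with an equivariant family of bijections $\Phi_\omega$ from $G/H$ to a $\La$-set. Let $\leaf$ be a point of that set, with stabilizer $\La_\leaf$. Then $\Omega_0=\{\omega:\Phi_\omega(H)=\leaf\}$ is a coupling between $H$ and $\La_\leaf$. Its cocycles are
\[
\kappa(x,h)=b'(x)^{-1}c(x,h)b'(xh)\quad\text{and}\quad b(y)^{-1}c'(y,k)b(yk)=\pi c'(y,k).
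\]
Here $x$ ranges over $X_0=\{x\in X:\Phi_x(H)\in\La\leaf\}$, the element $b'(x)\in\La$ is any measurable choice with $\Phi_x(H)=b'(x)\leaf$, and $b(y)\in L$ is defined for $y\in Y$ by $\Phi_y(b(y)H)=\leaf$.
\end{lemma}

\begin{proof}
Every $G$-orbit meets $\Omega_0$ in exactly one $H$-orbit, and every $\La$-orbit meets it in at most one $\La_\leaf$-orbit. So $\{b(y)^{-1}y:y\in Y\}$ and $\{b'(x)^{-1}x:x\in X_0\}$ are fundamental domains of finite positive measure. They give the stated cocycles.
\end{proof}

\section{The drift of a coupling}\label{sec:drift}

In this section and the next, $G'=\jug{r'}{K}=L'\rtimes K$ satisfies the same assumptions as $G$. For a cocycle with values in $G'$ we write
\[
c(x,g)=\sigma_x(g)\,p_x(g),\qquad\sigma_x(g)\in L',\quad p_x(g)\in K,
\]
and often omit $x$. Then $p$ is a cocycle, and
\begin{equation}\label{eq:delta}
\Delta\big(\sigma_x(g),\sigma_x(gg_1)\big)=p_x(g)\supp c(xg,g_1).
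\end{equation}

\subsection{Cocycles from lamplighters}

The first step is to show that switching lamps barely moves the cursor on the other side.

\begin{proposition}\label{prop:cube}
Let $W=\Z/2\Z\wr H$ and let $c\colon X\times W\to G'$ be a proper integrable cocycle. Then $p|_H$ satisfies~\eqref{eq:range}, and the family $|p(\eta)|$, $\eta\in\bigoplus_H\Z/2\Z$, is tight.
\end{proposition}

\begin{proof}
Let $Z(x)$ be the union of the sets $\supp c(x,g)$ over the standard generators $g$ of $W$. Put $A=B(n)$ with $n$ large. We identify subsets of $A$ with lamp configurations, and let $\eta$ be a uniform random subset.

\smallskip\noindent\textit{Step 1: Fourier mass in bounded degree.}
For $k\in K$, encode the labelling of the site $k$ in $\sigma_x(\eta)$ by a vector $f_k(\eta)$ of an orthonormal basis of a Hilbert space. In terms of Walsh coefficients, for $E\subset A$,
\[
P_k(E):=\Prob_\eta\big(f_k(\eta)\neq f_k(\eta+E)\big)=2\sum_{|S\cap E|\text{ odd}}\|\hat f_k(S)\|^2 .
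\]
By~\eqref{eq:delta},
\begin{equation}\label{eq:noise}
\E_x\sum_kP_k(E)=\E_x|\supp c(x,E)|\le C|E|_W,
\end{equation}
where $|E|_W$ is the word length. Give each non-empty $S\subset A$ the mass $\E_x\sum_k\|\hat f_k(S)\|^2$. Averaging~\eqref{eq:noise} over all $E$ shows that the total mass is $\E|\supp c(x,\eta)|\le C|A|$. It is also at least $2\delta_0|A|$ for some $\delta_0>0$. Indeed, $|c(x,\eta)|\le C|A|$ with probability at least $3/4$. By Lemma~\ref{lem:count}, at most $2^{|A|/2}$ elements of this length have support of size at most $4\delta_0|A|$ when $\delta_0$ is small, and~\eqref{eq:proper} applies.

Fix $m\ge1$. A maximal $m$-separated set gives a partition of $A$ into at most $C|A|/m^D$ blocks, each contained in a ball of radius $m$. Select each block independently with probability $1/m$, and let $E$ be a uniform subset of the union of the selected blocks. A tour of the centres has length at most $C|A|/m^{D-1}$, and each selected block adds at most $Cm^D$. Since $D\ge2$, we get
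\begin{equation}\label{eq:tour}
\E|E|_W\le C|A|/m.
\end{equation}
The probability that $|S\cap E|$ is odd is at least $1/(2m)$ for $S\ne\emptyset$, and at least $1/4$ if $S$ meets $m$ blocks. By~\eqref{eq:noise} and~\eqref{eq:tour}, the sets with $|S|\ge m|B(m)|$ have mass at most $C|A|/m$. We can therefore fix $q$, independent of $n$, such that the sets with $1\le|S|\le q$ have mass at least $\delta_0|A|$.

\smallskip\noindent\textit{Step 2: many sites depend on a single lamp.}
Keep $q$ fixed and let $m$ be arbitrary again. Put
\[
w_k(E)=\sum_{|S|\le q,\ |S\cap E|\text{ odd}}\|\hat f_k(S)\|^2,\qquad \Inf_k(u)=\sum_{|S|\le q,\ u\in S}\|\hat f_k(S)\|^2 .
\]
The Bonami--Beckner inequality gives $\|f^{\le q}\|_2^2\le3^q\|f\|_{4/3}^2$ for the part of degree at most $q$ of a function on the cube~\cite[Chapter~9]{OD14}. It holds for Hilbert-valued functions because the noise operator is positive. Applied to $f_k(\cdot)-f_k(\cdot+E)$, it yields $w_k(E)\le3^qP_k(E)^{3/2}$.

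Write $\langle\cdot\rangle$ for $\E_x\E_E\sum_k$. We have $\langle w\rangle\ge\delta_0|A|/(2m)$ and $\langle w^{2/3}\rangle\le C|A|/m$. H\"older's inequality $\langle w\rangle\le\langle w^{2/3}\rangle^{3/4}\langle w^2\rangle^{1/4}$ then gives $\langle w^2\rangle\ge\delta_1|A|/m$, with $\delta_1>0$ independent of $m$. On the other hand, $w_k(E)$ is at most the sum of $\Inf_k$ over the selected blocks, and $\sum_u\Inf_k(u)\le q$. Hence
\[
\E_E\,w_k(E)^2\le\Big(\frac{q}{m^2}+|B(m)|\max_u\Inf_k(u)\Big)\sum_u\Inf_k(u).
\]
Since $\E_x\sum_{k,u}\Inf_k(u)\le C|A|$, the term $q/m^2$ accounts for at most half of $\delta_1|A|/m$ once $m$ is large. Fix such an $m$. As $\Inf_k(u)\le P_k(\{u\})$, we obtain $\delta>0$, independent of $n$, with
\begin{equation}\label{eq:influence}
\E_x\big|\{k: P_k(\{u\})\ge\delta\text{ for some }u\in A\}\big|\ge\delta|A|.
\end{equation}
One goes from $\eta$ to $\eta+\{u\}$ by walking to $u$, switching the lamp and walking back. So each $k$ counted in~\eqref{eq:influence} lies in $\bigcup_{h\in A}p(\eta h)Z(x\eta h)$ with $\eta$-probability at least $\delta/2$. This proves~\eqref{eq:range}.

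\smallskip\noindent\textit{Step 3: localization of the cursor.}
Put $a_k(h)=\Prob_\eta\big(k\in p(\eta h)Z(x\eta h)\big)$. For $k$ and $u$ as in~\eqref{eq:influence}, let $\iota(h)$ be the probability that $\sigma(\eta h)$ and $\sigma((\eta+\{u\})h)$ differ at $k$. Then
\[
\iota(1)\ge\delta,\qquad\iota(u)\le a_k(u),\qquad|\iota(h)-\iota(hs)|\le2a_k(h)\quad(s\in S_H).
\]
The means of $\iota$ on $B(h,j)$ and $B(h,2j)$ differ by at most $Cj^{1-D}\sum_{B(h,4j)}a_k$. This is the usual Poincar\'e inequality: join $v$ to $vg$ along a fixed geodesic word for $g\in B(3j)$, and sum over $v$ and $g$. Apply it around $1$ and around $u$ for $j=R,2R,4R,\dots$, and compare the two balls in the same way when $j$ reaches $n$. This gives
\[
\delta\le CR\max_{B(n+R)}a_k+CR^{1-D}\sum_{B(Cn)}a_k .
\]
Since $\E_x\sum_k\sum_{B(Cn)}a_k\le C|A|$, we can fix $R$ so that the last term exceeds $\delta/2$ for at most $\delta|A|/2$ sites $k$ on average. Consequently, for some $\delta_2>0$,
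\begin{equation}\label{eq:square}
\sum_{h\in B(n+R)}\E_x\sum_ka_k(h)^2\ge\delta_2|A|.
\end{equation}

Let $W$ act on $X\times K$ by $(x,k)g=(xg,p_x(g)^{-1}k)$. The term of index $h$ in~\eqref{eq:square} is the squared $\ld^2$ norm of the average of the indicator of $\{k\in Z(x)\}$ over the lamps in $h^{-1}A$. By~\ref{N1}, for all but $o(|A|)$ indices, $h^{-1}A$ contains any given ball. So this indicator has a non-zero projection $\xi$ on the functions invariant under the whole lamp group. Where $\xi(x,\cdot)\ne0$, its set $Q(x)$ of maximum points is finite and non-empty, and $Q(x)=p_x(\eta)Q(x\eta)$ for every lamp configuration $\eta$.

The largest subset of $X$ which is invariant under the lamp group and carries such a family $Q$ is $W$-invariant, since the lamp group is normal. If its complement had positive measure, we could apply the whole argument to that complement. So $Q$ exists on all of $X$, and tightness follows.
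\end{proof}

\subsection{Application to lampjugglers}

Fix an ergodic integrable coupling $\Omega$ between $G$ and $G'$. Let $\psi_x(g)$ be the image of $p_x(g)$ in the vector space $K^{\mathrm{ab}}\otimes\R$, and put $M(g)=\E\psi(g)$. This is a morphism, so it vanishes on the torsion group $L$.

\begin{lemma}\label{lem:drift}
For every transposition $\tau$, the family $|p(h\tau h^{-1})|$, $h\in H$, is tight. For $h\in H$ we have $\psi(h^n)/n\to M(h)$ almost surely. Finally, $M(H)$ spans $K^{\mathrm{ab}}\otimes\R$.
\end{lemma}

\begin{proof}
By residual finiteness, the conjugates of $\tau$ under some finite index subgroup $H_0$ have disjoint supports. Thus $\langle\tau,H_0\rangle\cong\Z/2\Z\wr H_0$, and Proposition~\ref{prop:cube} gives the first claim.

The limit of $\psi_x(h^n)/n$ exists by the ergodic theorem. If $g$ is a generator of $G$, then $gh^n=h^n(h^{-n}gh^n)$, and $\psi(h^{-n}gh^n)=o(n)$ by the first claim or by~\ref{N2}. So the limit is $G$-invariant, hence equal to its mean $M(h)$.

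Proposition~\ref{prop:cube} and Lemma~\ref{lem:volume}, used in both directions, show that $\deg H=\deg K$. By the second part of that lemma, no non-zero linear form vanishes on $M(H)$.
\end{proof}

\section{Couplings between lampjugglers: leaves and labels}\label{sec:taut}

We now prove Theorem~\ref{thm:taut}. Uniqueness follows from Lemma~\ref{lem:icc}. The maps will be defined by explicit limits, which depend measurably on the ergodic component, so we keep the assumption that $\Omega$ is ergodic.

Take the first pair $s,t\in S_H$, in some fixed order, for which $M(s)$ and $M(t)$ are linearly independent. Let $\chi$ be a linear form with $\chi(M(s))=1$ and $\chi(M(t))=0$. We also regard $\chi$ as a morphism on $K$.

\subsection{Preservation of leaves}

Define the \textit{trace} of $g\in G$ by
\[
T_x(g)=\bigcup_{j\ge0}\Delta\big(\sigma_x(g^j),\sigma_x(g^{j+1})\big).
\]
Suppose that $\psi(g^j)/j\to M(g)$ almost surely. Since $|c(xg^j,g)|=o(j)$ almost surely, for each $\varepsilon>0$ there is a finite $R_\varepsilon(x)$ such that
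\begin{equation}\label{eq:trace}
\text{the $j$-th set of the union projects within $\varepsilon j+R_\varepsilon(x)$ of $jM(g)$.}
\end{equation}
In particular, two such traces have finite intersection if their drifts are non-zero and not positively proportional.

\begin{proposition}\label{prop:leaves}
For $g\in G$, the configurations $\sigma_x(gs^n)$ converge pointwise to an element $F_x(g)\in L'$. The formula $\Phi_x(gH)=F_x(g)K$ defines an equivariant family of bijections.
\end{proposition}

\begin{proof}
By~\eqref{eq:trace}, each site changes finitely many times along $gs^n$, and likewise along $gt^n$. For $h\in H$, the set $\Delta(\sigma(s^n),\sigma(hs^n))$ lies within $o(n)$ of $p(s^n)$, by~\ref{N2}. So the limit along $gs^n$ depends only on $gH$, and the same holds for $t$.

It follows that $\sigma(s^n)$ differs from $\lim_m\sigma(t^m)=\lim_m\sigma(s^nt^m)$ only in $p(s^n)T_{xs^n}(t)$. By~\eqref{eq:trace}, this set misses any given site w.h.p. Thus the limits along $s$ and along $t$ agree. Their common value is injective and differs from the identity only in the finite set $T_x(s)\cap T_x(t)$, so it lies in $L'$.

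The cocycle identity gives $F_x(gg_1)=c(x,g)F_{xg}(g_1)p_x(g)^{-1}$, which is equivariance. Exchanging $G$ and $G'$ gives a family in the other direction. The two are mutually inverse by Lemma~\ref{lem:icc}.
\end{proof}

Write $\Delta_F(g,g_1)$ for $\Delta(F(g),F(g_1))$. This set is non-empty when $gH\ne g_1H$, and it transforms as in~\eqref{eq:delta}. The set $\Delta(\sigma(g),F(g))$ is near $p(g)$, uniformly in $g$. By Lemma~\ref{lem:leafcoupling}, with $b'(x)=F_x(1)$, the cocycle $p|_H$ is proper.

Let $\tau_h$ be the transposition of $(h,1)$ and $(h,2)$. Since $\tau_hh=h\tau_1$, the non-empty set $\Delta_F(\lambda,\lambda\tau_h)$ is near $p(\lambda h)$, uniformly in $\lambda\in L$ and $h\in H$. We use these sets as markers for the cursor.

\begin{lemma}\label{lem:sublinear}
For $\lambda\in L$ we have $|p(\lambda)|=O(|\lambda|^{2/3})$. Consequently $\psi(g^n)/n\to M(g)$ almost surely for every $g\in G$.
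\end{lemma}

\begin{proof}
Let $n=|\lambda|\to\infty$ and let $h$ be uniform in $B(n^{2/3})$, a ball whose size is much larger than $n$. W.h.p.\ $\tau_h$ commutes with $\lambda$, and then
\begin{equation}\label{eq:commute}
\Delta_F(1,\tau_h)\subset\Delta_F(1,\lambda)\cup\Delta_F(\lambda,\lambda\tau_h)\cup\Delta_F(\tau_h,\tau_h\lambda).
\end{equation}
The first set on the right has size $O(n)$ and does not depend on $h$. The set on the left is near $p(h)$, so by~\eqref{eq:proper} it misses that set w.h.p. Replacing $x$ by $x\tau_h$ shows that it also misses the third set. It therefore meets the second, and $p(\lambda h)$ is near $p(h)$. As $|p(h)|$ and $d(p(\lambda),p(\lambda h))$ are $O(n^{2/3})$, the first claim follows.

For the second, write $g^n=\pi(g)^n\lambda_n$ with $|\lambda_n|=O(n)$ and use Lemma~\ref{lem:drift}.
\end{proof}

\subsection{Long transpositions}

Call a sequence $u$ in $H$ \textit{axial} if it has the form $u=s^nz$ with $|n|\to\infty$ and $|z|=o(|n|)$. By~\ref{N2}, this class is stable under inversion and under multiplication on either side by a fixed element.

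\begin{proposition}\label{prop:local}
Let $u$ be axial and let $\tau$ exchange $(1,1)$ and $(u,2)$. Then $|p(\tau)|$ is tight, and $\Delta_F(1,\tau)$ is near $\{1,p(u)\}$.
\end{proposition}

\begin{proof}
We may assume that $n>0$. The idea is to perform $\tau$ along three diverging paths.

For $a\in S_H$, let $\hat a$ be the product $\tau'a$, where $\tau'$ exchanges $(1,1)$ and $(a,1)$. It fixes $(1,1)$ and acts as $a$ on $H\times\{2\}$. For a word $w=a_1\cdots a_j$, put $\hat w=\hat a_1\cdots\hat a_j$. If $w$ represents $u$, then $\tau\hat w=\hat w\tau_1$, so
\begin{equation}\label{eq:outback}
\Delta(1,\sigma(\tau))\subset\Delta\big(1,\sigma(\hat w)\big)\cup\Delta\big(\sigma(\hat w),\sigma(\hat w\tau_1)\big)\cup\Delta\big(\sigma(\tau),\sigma(\tau\hat w)\big).
\end{equation}
The third set is the first one computed at $x\tau$ and translated by $p(\tau)$. As $|\tau|=O(n)$, Lemma~\ref{lem:sublinear} gives $|p(\tau)|=o(n)$.

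Put $\ell=\lfloor n^{5/4}\rfloor$. We use the words $w_0=s^nz$ and $w_\pm=t^{\pm\ell}z_\pm t^{\mp\ell}$, where $z$ and $z_\pm=t^{\mp\ell}ut^{\pm\ell}$ are spelled geodesically. By~\ref{N2}, $|z_\pm|=o(\ell)$. In each case $\hat w=u\lambda$ with $\lambda\in L$ and $|\lambda|=O(\ell)$, so $\psi(\hat w)=nM(s)+o(n)$ by Lemma~\ref{lem:sublinear}.

The following holds w.h.p.\ for all sites $k\in\Delta(1,\sigma(\tau))$ with $\chi(k)\le2n/3$. By~\eqref{eq:outback} for $w_0$, the site $k$ belongs to $T_x(\hat s)\cup p(\tau)T_{x\tau}(\hat s)$ and projects within $o(n)$ of the segment $[0,\frac23nM(s)]$. Now use $w_\pm$. The changes made along $\hat z_\pm$ project within $o(\ell)$ of $\pm\ell M(t)$, so they miss $k$. The last leg, read backwards, is part of a trace issued from $p(\hat w_\pm)$ with drift $\pm M(t)$. It misses $k$ by~\eqref{eq:trace}, because $nM(s)\pm jM(t)$ is at distance at least $(n+j)/C$ from the segment. The second set in~\eqref{eq:outback} misses $k$ too. Thus
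\[
k\in T_x(\hat a)\cup p(\tau)T_{x\tau}(\hat a)\qquad\text{for each }a\in\{s,t,t^{-1}\}.
\]
So $k$ lies in two of the three traces with the same origin. Hence the set of such $k$ is near $\{1,p(\tau)\}$, and the same is true with $F$ in place of $\sigma$.

Apply this at $xu$ to $u^{-1}\tau u$, with $s^{-1}$ in place of $s$ and the two layers exchanged. This covers the sites with $\chi(k)\ge n/2$. Altogether,
\begin{equation}\label{eq:four}
\Delta_F(1,\tau)\text{ is near }\{1,\ p(\tau),\ p(u),\ p(\tau u)\}.
\end{equation}

Let $\varepsilon>0$, and take a radius $R$ for which~\eqref{eq:four} holds with probability at least $1-\varepsilon$. Fix a large power $h$ of $s$ such that, with probability at least $1-\varepsilon$, the set $\Delta_F(1,\tau_h)$ is at distance more than $R$ from $1$. By the symmetry $x\mapsto x\tau_h$, the same holds with $p(\tau_h)$ in place of $1$. For large $n$, apply~\eqref{eq:commute} to $\lambda=\tau$, and~\eqref{eq:four} at $x$ and at $x\tau_h$. The points involving $u$ escape to infinity. So with probability at least $1-5\varepsilon$, the set $\Delta_F(1,\tau_h)$ meets $\Delta_F(\tau,\tau\tau_h)$ or comes within $R$ of $\{p(\tau),p(\tau\tau_h)\}$. Since $h$ is fixed, both of these are near $p(\tau)$, while $\Delta_F(1,\tau_h)$ does not depend on $n$. Therefore $|p(\tau)|$ is tight. Symmetrically, $p(\tau u)$ is near $p(u)$, and~\eqref{eq:four} finishes the proof.
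\end{proof}

\subsection{Preservation of labels}

Fix a finite union of sites $Q\subset V$ containing the site $1$. Let $h_0,\dots,h_J$ be sequences in $H$ such that $h_i^{-1}h_j$ is axial for $i\ne j$, and put $Q_i=h_iQ$. The finite group $\mathfrak S=\sym{Q_0\cup\dots\cup Q_J}$ is generated, for any given $i$, by the transpositions inside the sets $Q_j$ and those exchanging $(h_i,1)$ and $(h_j,2)$. By Lemma~\ref{lem:drift} and Proposition~\ref{prop:local}, it follows that $p(\lambda h_i)$ is near $p(h_i)$ for all $\lambda\in\mathfrak S$. Using the proposition again, $\Delta_F(\lambda,\lambda\tau)$ is near $\{p(h_i),p(h_j)\}$ for every transposition $\tau$ of $Q_i\cup Q_j$, the case $i=j$ included.

Let $U_i$ be the ball around $p(h_i)$ with a radius tending slowly to infinity. W.h.p.\ these balls are disjoint and, for $\lambda\in\mathfrak S$:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $F(\lambda)$ agrees with $F(1)$ outside the balls, and its restriction to $U_i$ depends only on $\lambda|_{Q_i}$;
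\item\label{C2} the set of labels that $F(\lambda)$ places in $U_i$ depends only on the set $\lambda(Q_i)$;
\item\label{C3} if $v\in Q_i$, $w\in Q_j$ and $w'\in Q_{j'}$ with $i,j,j'$ distinct, the same labels leave $U_i$ when $F(1)$ is replaced by $F((v\,w))$ and by $F((v\,w'))$.
\end{enumerate}
Indeed, \ref{C1} follows by writing permutations as products of transpositions. A transposition inside $Q_i$ only modifies $U_i$, so it preserves the set of labels there, which gives~\ref{C2}. For~\ref{C3}, a label that leaves $U_i$ under $(v\,w)$ arrives in $U_j$. It is still there in $F((v\,w)(v\,w'))$, and this configuration agrees with $F((v\,w'))$ on $U_i$. So the label also leaves $U_i$ under $(v\,w')$.

\begin{proof}[End of the proof of Theorem~\ref{thm:taut}]
For $v=(h,i)$, put $w=(hs^n,1)$. Let $\Psi^n_x(v)$ be the finite set of labels whose site has its $\chi$-coordinate increased by more than $n/2$ from $F(1)$ to $F((v\,w))$. Take $h_0=1$, $h_1=hs^n$ and $Q\ni v$. Then w.h.p.\ $\Psi^n_x(v)$ is the set of labels leaving $U_0$. By~\ref{C3}, both $\Psi_x^n(v)$ and $\Psi_x^{n'}(v)$ equal $\Psi_x^{n+n'}(v)$ w.h.p.\ as $n,n'\to\infty$. Hence $\Psi^n_x(v)$ converges in probability to a finite set $\Psi_x(v)$.

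\smallskip\noindent\textit{Equivariance.}
Each $\Psi^n$ satisfies~\eqref{eq:equiv} for $g\in H$. Let $\lambda\in L$, and enlarge $Q$ to contain its support. W.h.p., $c(x,\lambda)\Psi^n_{x\lambda}(v)$ is the set of labels leaving $U_0$ between $F(\lambda)$ and $F(\lambda(v\,w))$. By~\ref{C2}, these are the labels leaving $U_0$ between $F(1)$ and $F((\lambda v\ w))$. Apply~\ref{C3} with $h_2=h's^{2n}$, where $h'$ is the site of $\lambda v$. It shows that they form $\Psi_x^{2n}(\lambda v)$. So $\Psi$ satisfies~\eqref{eq:equiv} for all $g\in G$.

\smallskip\noindent\textit{The sets are non-empty.}
Suppose that $\Psi_x(v)$ is empty with probability $\alpha>0$. This number does not depend on $v$. Take $h_i=s^{in}$ and $v_i=(h_i,1)$ for $0\le i\le J$. By~\ref{C3}, w.h.p.\ the labels leaving $U_i$ under $(v_i\,v_j)$ are those of $\Psi_x(v_i)$, for all distinct $i,j<J$. Call such a pair \textit{good} if $\Psi_x(v_i)=\Psi_x(v_j)=\emptyset$ and $\Delta_F(1,(v_i\,v_j))$ lies within $R$ of $\{p(h_i),p(h_j)\}$. By Jensen's inequality and tightness, we can fix $R$ independently of $J$ so that, for $J$ and then $n$ large, there is a point $x$ satisfying \ref{C1}--\ref{C3} with at least $\alpha^2J^2/2$ good pairs.

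For a good pair $(i,j)$, the restriction of $F((v_i\,v_j))$ to $U_i$ is obtained from $F(1)$ by a permutation of the positions in $p(h_i)B(R)$. Colour the pair by this permutation, translated back to $B(R)$. The number of colours depends only on $R$. A $J\times J$ array without a monochromatic rectangle has $O(J^{3/2})$ entries of each colour, by the Cauchy--Schwarz inequality. So for large $J$ there is a monochromatic rectangle $\{i,i'\}\times\{j,j'\}$ of good pairs, and its four indices are distinct. By~\ref{C1}, $F$ takes the same value at $\lambda=(v_i\,v_j)(v_{i'}\,v_{j'})$ and at $\lambda(v_i\,v_{i'})$. This contradicts Proposition~\ref{prop:leaves}.

\smallskip\noindent\textit{The sets are singletons.}
Let $\Psi'$ be the family built in the other direction. By Lemma~\ref{lem:icc}, $\Psi'_\omega\Psi_\omega(v)\subset\{v\}$ and $\Psi_\omega\Psi'_\omega(a)\subset\{a\}$ for all labels $v$ and $a$. Since all the sets are non-empty, $\Psi_\omega$ and $\Psi'_\omega$ are mutually inverse bijections.
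\end{proof}

\section{Groups integrably measure equivalent to a lampjuggler}\label{sec:rigidity}

In this section we prove Theorem~\ref{thm:main}. Let $\Sigma$ be an ergodic $\ld^p$ coupling between $G$ and $\La$, with cocycles $c\colon X\times G\to\La$ and $c'\colon Y\times\La\to G$.

\subsection{Labels and leaves of the unknown group}

\begin{lemma}\label{lem:furman}
There are countable $\La$-sets $I$ and $\mathcal L$, and equivariant families of bijections $\Psi_\omega\colon V\to I$ and $\Phi_\omega\colon G/H\to\mathcal L$, indexed by $\omega\in\Sigma$.
\end{lemma}

\begin{proof}
Let $J$ be $V$ or $G/H$. Apply Theorem~\ref{thm:taut} to the integrable self-coupling $(\Sigma\times\Sigma)/\La$. It gives a $\La$-invariant map $\beta\colon\Sigma^2\to\sym{J}$ with $\beta(g_1\omega_1,g_2\omega_2)=g_1\beta(\omega_1,\omega_2)g_2^{-1}$. The map
\[
\beta(\omega_0,\omega_1)\beta(\omega_1,\omega_2)\beta(\omega_0,\omega_2)^{-1}
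\]
is invariant under $\La$ and the last two copies of $G$, so it is defined on a space of finite measure. It is trivial by Lemma~\ref{lem:icc}. For a generic $\omega_0$, put $\Theta_\omega=\beta(\omega_0,\omega)$. Then $\beta(\omega_1,\omega_2)=\Theta_{\omega_1}^{-1}\Theta_{\omega_2}$. By $\La$-invariance of $\beta$, the permutation $\Theta_{\gamma\omega}\Theta_\omega^{-1}$ is essentially independent of $\omega$. This defines an action of $\La$ on $J$ for which $\Theta$ is equivariant.
\end{proof}

Let $\rho\colon\La\to\sym{I}$ be the first action. Fix $\leaf\in\mathcal L$. Let $\Sigma_0$, $X_0$, $b$, $b'$ and $\kappa$ be given by Lemma~\ref{lem:leafcoupling}.

\begin{lemma}\label{lem:fg}
The group $\La_\leaf$ is finitely generated and virtually nilpotent.
\end{lemma}

\begin{proof}
Let $K_R$ be generated by the elements of $\La_\leaf$ of length at most $R$ in $\La$. We first claim that, for each fixed $A$,
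\begin{equation}\label{eq:KR}
\sup_{|h|\le AR}\Prob\big(\kappa(x,h)\notin K_R\big)\longrightarrow0\qquad(R\to\infty).
\end{equation}
Follow a geodesic word for $h$ from $x$. Call a step \textit{costly} if $|b'|>R/4$ at one of its ends, or if its image under $c$ has length more than $R/4$. By dominated convergence, the images of the costly steps have expected total length $o(R)$. So w.h.p.\ this total is at most $R/4$, and $|b'|\le R/4$ at $x$ and at $xh$. Cutting the path at the points where $|b'|\le R/4$ then writes $\kappa(x,h)$ as a product of elements of $\La_\leaf$ of length at most $R$. This proves~\eqref{eq:KR}.

Let $X',Y'\subset\Sigma_0$ be the fundamental domains for $\La_\leaf$ and $H$. Give the points of $kX'$ the colour $kK_R$. Fix $A$ such that $\Prob(|\pi c'(y,k)|\le AR)\ge3/4$ whenever $|k|\le2R$. Call $\omega$ \textit{typical} if $h^{-1}\omega$ has the colour of $\omega$ for all but a proportion $\varepsilon$ of the $h\in B(2AR)$. By doubling, we can fix $\varepsilon$ so that two typical points $\omega$ and $h^{-1}\omega$ with $|h|\le AR$ have the same colour. The set of atypical points is $\La_\leaf$-invariant. By~\eqref{eq:KR}, its measure in $X'$ tends to zero, and hence so does its measure in $Y'$.

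Thus, for large $R$, nine tenths of $Y'$ consist of typical points of colour $K_R$. Let $k\in\La_\leaf$ with $|k|\le2R$. There is $y\in Y'$ such that $y$ and $yk=(h,k)^{-1}y$ are both of this kind, with $|h|\le AR$. The point $h^{-1}y=k(yk)$ is typical of colour $kK_R$, so $k\in K_R$. Hence $K_{2R}=K_R$ for all large $R$, and $\La_\leaf$ is finitely generated.

The cocycle $\pi c'$ from $\La_\leaf$ to $H$ is proper and integrable. By~\eqref{eq:proper}, $\La_\leaf$ has polynomial growth, and Gromov's theorem applies.
\end{proof}

Let $K$ be a torsion-free nilpotent subgroup of finite index in $\La_\leaf$. Then \emph{$K$ acts freely on $I$ with finitely many orbits}. Indeed, for $a\in I$, the set
\[
\Sigma_a=\{\omega\in\Sigma_0:\Psi_\omega^{-1}(a)\in\{1\}\times[r]\}
\]
is a fundamental domain for $H$ in $\Sigma_0$. Its measure is thus finite, positive and independent of $a$. It is invariant under the stabilizer of $a$ in $K$, which is therefore finite, hence trivial. Moreover the measures of the $\Sigma_a$, over representatives of the $K$-orbits, add up to $r$ times the measure of $\Sigma_0/K$.

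Make $V$ a directed graph, with an edge of colour $(s,i,j)$ from $(h,i)$ to $(hs,j)$ for $s\in S_H\cup\{1\}$. Its automorphism group is $H$. Let $\gra_y$ and $\gra^0_y$ be its images under $\Psi_y$ and $\Psi_yb(y)$. For $\gamma\in\La$, consider the random graphs on $I$
\[
\gra(\gamma)=\gamma\gra_{y\gamma},\qquad\gra^0(\gamma)=\gamma\gra^0_{y\gamma}.
\]
By~\eqref{eq:equiv}, they are the images of $V$ under $\Psi_yg$, respectively for $g=c'(y,\gamma)$ and for $g\in\Phi_y^{-1}(\gamma\leaf)$. Any two of these graphs differ by finitely many edges, and
\begin{equation}\label{eq:graphs}
\gra^0(\gamma)=\gra^0(\gamma')\iff\gamma\leaf=\gamma'\leaf .
\end{equation}
In particular the law of $\gra^0_y$ is $K$-invariant.

\begin{proposition}\label{prop:structure}
There are a finite index subgroup $\La_1$ of $\La$ containing $K$, a retraction $\theta\colon\La_1\to K$ and a $K$-equivariant map $q\colon I\to K$ such that, for each $\gamma\in\La_1$,
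\begin{equation}\label{eq:near}
q(\gamma a)=\theta(\gamma)q(a)\quad\text{for all but finitely many }a\in I.
\end{equation}
Moreover $H$ and $K$ are $\ld^p$ measure equivalent.
\end{proposition}

\begin{proof}
Let $\alpha(a,a')$ be the probability that $a$ and $a'$ are adjacent in $\gra^0_y$. This kernel is $K$-invariant and has summable rows, so its values accumulate only at $0$. The graph $\{\alpha>0\}$ is connected. Since $K$ is finitely generated and has finitely many orbits, we can choose $\varepsilon>0$, not a value of $\alpha$, for which the locally finite graph $\Gamma=\{\alpha>\varepsilon\}$ is connected. It is quasi-isometric to $K$, so it has one or two ends.

Since $\gra^0(1)$ and $\gra^0(\gamma)$ differ by finitely many edges, $\alpha(\gamma a,\gamma a')-\alpha(a,a')\to0$ as $a\to\infty$, uniformly in $a'$. Hence each $\gamma\in\La$ preserves adjacency and non-adjacency in $\Gamma$ at all but finitely many vertices.

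A compactly generated totally disconnected locally compact group of polynomial growth has a compact open normal subgroup~\cite{Tro85,Los87}. Let $U$ be such a subgroup of $\mathrm{Aut}(\Gamma)$. The group $K$ embeds with finite index in $\mathrm{Aut}(\Gamma)/U$. Choose $R$ such that the pointwise stabilizer of every $R$-ball lies in $U$. By compactness, there is $R'$ such that every isomorphism between rooted $R'$-balls agrees with an automorphism on the $(R+1)$-ball. So for all but finitely many $a$, the element $\gamma$ agrees on $B(a,R+1)$ with an automorphism. The class of this automorphism modulo $U$ is well defined, and it is the same for adjacent vertices.

Fix an end of $\Gamma$. Taking this class near the chosen end defines a morphism $\theta$ from the stabilizer of the end in $\La$ to $\mathrm{Aut}(\Gamma)/U$. It is the identity on $K$. Put $\La_1=\theta^{-1}(K)$.

Apply Lemma~\ref{lem:leafcoupling} to $\La_1$, choosing $b'$ with values in $\ker\theta$. The stabilizer of $\leaf$ in $\La_1$ is the semi-direct product of a finite subgroup of $\ker\theta$ by $K$. So $\Sigma_0$ is a coupling between $H$ and $K$ with cocycles $\theta c$ and $\pi c'$, and these are $\ld^p$. By Lemma~\ref{lem:volume}, $\deg K=D\ge2$. Thus $\Gamma$ has one end, and $\gamma a\in\theta(\gamma)Ua$ for all but finitely many $a$.

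Finally, $K$ acts freely on the set of $U$-orbits, since they are finite. So there is a $K$-equivariant map $q\colon I\to K$ which is constant on $U$-orbits. It satisfies~\eqref{eq:near}.
\end{proof}

We now replace $\La$ by $\La_1$, and $\Sigma$ by one of its finitely many ergodic components. Identify $I$ with $K\times[r']$ so that $q$ is the first projection. Then $\La=\ker\theta\rtimes K$ and, by~\eqref{eq:near},
\begin{equation}\label{eq:upper}
\rho(\ker\theta)\leqslant\fsym{I}\cdot\prod_K\sym{[r']}.
\end{equation}
It remains to show that $\rho(\La)$ contains $\falt{I}$ and that $\ker\rho$ is finite.

\subsection{The alternating group}

The $\La$-orbit of a tuple $(\Psi_xv_1,\dots,\Psi_xv_j)$ is a random variable on $X$. By~\eqref{eq:equiv}, the joint law of these variables is invariant under the action of $G$ on $V$. We refer to this as \textit{exchangeability}.

\begin{lemma}\label{lem:transitive}
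Every finite index subgroup of $\La$ is transitive on $I$.
\end{lemma}

\begin{proof}
A finite index subgroup $\La_2$ contains $\La_2\cap\theta^{-1}(K_2)$, where $K_2=K\cap\La_2$. This smaller subgroup satisfies~\eqref{eq:near} once $q$ is composed with a $K_2$-equivariant map $K\to K_2$. So it suffices to treat $\La$ itself.

Suppose that $I_1$ is a non-empty proper invariant subset. By de Finetti's theorem, $\Psi_x^{-1}(I_1)$ is a mixture of Bernoulli random subsets of $V$. Its density is $G$-invariant, hence constant. So it is Bernoulli, with a parameter $\alpha\in(0,1)$.

By Lemma~\ref{lem:volume} applied to $\Sigma_0$, there are $s\in S_H$ and a morphism $\chi\colon K\to\R$ such that $\lim\chi(\theta c(x,s^n))/n\ne0$ on a set $X_1$ of positive measure. This set is $H$-invariant, as in Lemma~\ref{lem:drift}. Since Bernoulli shifts are ergodic, it is independent of $\Psi_x^{-1}(I_1)$. Put $v_0=(1,1)$ and $v_1=(s^n,2)$. Then the event
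\begin{equation}\label{eq:event}
x\in X_1,\qquad\Psi_xv_0\in I_1,\qquad\Psi_xv_1\notin I_1
\end{equation}
has a positive probability which does not depend on $n$.

Define the position of $a\in I$ in $\gamma\in\La$ by $\pos(\gamma,a)=\theta(\gamma)q(\gamma^{-1}a)$. By~\eqref{eq:near}, we have $\sum_ad(\pos(\gamma,a),\pos(\gamma\gamma',a))\le C|\gamma'|$. Put
\[
P(g,v)=\pos\big(c(x,g),\Psi_xv\big)=\theta c(x,g)\cdot q\big(\Psi_{xg}(g^{-1}v)\big).
\]
By integrability, for $g_1$ in any fixed finite subset of $G$ there is a summable function $e$ on $V$ such that
\begin{equation}\label{eq:step}
\E\,d\big(P(g,v),P(gg_1,v)\big)\le e(g^{-1}v)\qquad(g\in G,\ v\in V).
\end{equation}

Let $\tau=(v_0\,v_1)$ and $m(v)=d(P(1,v),P(\tau,v))$. The element $s$ is undistorted, so its image in $H^{\mathrm{ab}}\otimes\R$ is non-zero. Pick $t\in S_H$ whose image is independent of it. As in Proposition~\ref{prop:local}, we have $\tau=\hat w\tau_1\hat w^{-1}$ for both $w_0=s^n$ and $w_+=t^\ell z_+t^{-\ell}$. Each of these words consists of at most three self-avoiding paths. Along $\hat w\tau_1\hat w^{-1}$, a label $v\ne v_0,v_1$ therefore stays within distance $3$ of its initial site, and the cursor visits each site boundedly many times. By~\eqref{eq:step},
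\[
\E\,m(v)\le\sum_{u\in w}e'(u^{-1}v)\qquad(v\neq v_0,v_1),
\]
where $u$ runs over the vertices of the path $w$, and $e'$ is summable and independent of $n$.

Using $w_0$, the labels at distance more than $R$ from $w_0$ contribute at most $\varepsilon_Rn$ to $\E\sum m(v)$, where $\varepsilon_R\to0$ as $R\to\infty$. For fixed $R$ there are $O(n)$ other labels, each contributing $O(1)$. Using $w_+$, all but $o(n)$ of them contribute $o(1)$, because the distance from $s^j$ to $w_+$ tends to infinity with $\min(j,n-j)$. Thus
\begin{equation}\label{eq:small}
\sum_{v\ne v_0,v_1}m(v)=o(n).
\end{equation}

Next put $v_2=(s^n,1)$. In the list
\[
P(\tau,v_0),\ P(\tau s^n,v_0),\ P(\tau s^n,v_2),\ P(\tau,v_2),\ P(1,v_2),\ P(s^n,v_2),\ \theta c(x,s^n),
\]
each term is near the next. For the second and last pairs this follows from the formula for $P$, and for the others from~\eqref{eq:step}. So $m(v_0)$ grows linearly on $X_1$.

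Write $c(x,\tau)=\nu k$ with $\nu\in\ker\theta$ and $k\in K$. Then $\pos(c(x,\tau),a)=q(\nu^{-1}a)$. By~\eqref{eq:upper}, the cycle of $\nu$ through $\Psi_xv_0$ is finite. On the event~\eqref{eq:event} it does not contain $\Psi_xv_1$. The triangle inequality around this cycle gives $m(v_0)\le\sum_{v\ne v_0,v_1}m(v)$, which contradicts~\eqref{eq:small}.
\end{proof}

\begin{proposition}\label{prop:alt}
The group $\rho(\La)$ contains $\falt{I}$.
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_j,a\in I$ be distinct. For some distinct $v_1,\dots,v_j,v\in V$, the event
\[
(\Psi_xv_1,\dots,\Psi_xv_j,\Psi_xv)\in\La\cdot(a_1,\dots,a_j,a)
\]
has positive probability. By exchangeability, this probability is the same for all $v\notin\{v_1,\dots,v_j\}$. So with positive probability infinitely many of these events occur together. Hence the pointwise stabilizer of any finite subset of $I$ has only infinite orbits on the complement.

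Ab\'ert proved that a permutation group in which the pointwise stabilizer of each finite set fixes no other point satisfies no law~\cite{Abe05}. If $\rho(\ker\theta)$ met $\fsym{I}$ trivially, it would have finite exponent by~\eqref{eq:upper}, and $\rho(\La)$ would satisfy a law. So $\rho(\La)$ contains a finitely supported permutation $f\ne1$.

Pick $a$ in the support of $f$. The stabilizer of $a$ has infinite orbits on $I\setminus\{a\}$. By Neumann's separation lemma~\cite{DM96}, some conjugate $f'$ of $f$ has a support meeting that of $f$ exactly in $a$. Then $[f,f']$ is a $3$-cycle.

The supports of the $3$-cycles of $\rho(\La)$ generate an invariant equivalence relation $\sim$ on $I$, and $\rho(\La)$ contains $\falt{J}$ for each class $J$. By exchangeability, $\Prob(\Psi_xv\sim\Psi_xv')$ is the same positive number for all $v\ne v'$. Let $d_\omega(J)$ be the lower density of $\Psi_\omega^{-1}(J)$ along balls. By de Finetti's theorem, it is positive for some $J$ on a set of positive measure. Since $d_\omega(J)$ is $G$-invariant, its mean over $Y$ is a $\La$-invariant function of $J$. This function is non-zero, and its sum is at most $1$. So some class has a stabilizer of finite index. By Lemma~\ref{lem:transitive}, this class is $I$.
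\end{proof}

\subsection{The kernel is finite}

By~\eqref{eq:near}, $\ker\rho\leqslant\ker\theta$, so $\ker\rho\cap\La_\leaf$ is finite. Assume for a contradiction that $\ker\rho$ is infinite. Pick $\nu\in\ker\rho$ with $\nu\leaf\ne\leaf$. We choose a generating set of $\La$ containing $\nu$, generators of $K$, and lifts of generators of $\falt{I}\rtimes K$.

Let $e(a)$ be the sum, over the generators $\gamma$, of the probabilities that $\Psi_y^{-1}(a)$ is within distance $1$ of $\supp c'(y,\gamma)$. By integrability, $e$ is summable on $I$. If $\gamma'\in\La$ and $\gamma$ is a generator, then $\gra(\gamma')$ and $\gra(\gamma'\gamma)$ differ at the vertex $a$ with probability at most $e(\gamma'^{-1}a)$. The same bound holds for the probability that the label $\Psi_y^{-1}(a)$ is moved between $c'(y,\gamma')$ and $c'(y,\gamma'\gamma)$.

\begin{lemma}\label{lem:entropy}
There is $\delta>0$ such that, for large $n$, at least $\exp(\delta|B(n)|)$ elements of $\ker\rho$ are represented by words of length at most $C|B(n)|$ in $\nu$ and the generators of $K$, all of whose prefixes project into $B(n+C)$ under $\theta$.
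\end{lemma}

\begin{proof}
By~\eqref{eq:graphs}, there is a finite set $Q\subset I$ such that $\gra^0(1)$ and $\gra^0(\nu)$ differ at a vertex of $Q$ with probability at least $0.9$.

The vertices of a finite connected graph can be listed so that consecutive ones are at distance at most $3$. So a maximal $R$-separated subset of $B(n)\subset K$ can be listed as $k_1,k_2,\dots$ with $d(k_i,k_{i+1})\le9R$. We claim that, for $R$ large and independent of $n$, the products
\[
\zeta=\prod_ik_i\nu^{\epsilon_i}k_i^{-1},\qquad\epsilon_i\in\{0,1\},
\]
are distinct. Joining $k_i$ to $k_{i+1}$ by geodesics then gives the required words.

Fix $j$. By doubling, the indices $i\ne j$ split into at most $C$ intervals, each of which is a singleton or satisfies $d(k_i,k_j)>10R$ throughout. The word corresponding to an interval projects to a path that stays at distance at least $R$ from $k_j$ and visits each point at most $C$ times. Its prefixes act on $I$ as translations. Along it, the graph $\gra$ thus changes on $k_jQ$ with probability at most $C\sum_{|k|\ge R}\sum_{a\in Q}e(ka)$. At its two ends, $\gra$ and $\gra^0$ differ on $k_jQ$ with a probability tending to $0$ as $R\to\infty$. Between intervals, right multiplication by elements of $K$ does not change $\gra^0$.

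So for large $R$, the factors of index $i\ne j$ change $\gra^0$ on $k_jQ$ with total probability at most $0.1$. The probability that $\gra^0(1)$ and $\gra^0(\zeta)$ differ on $k_jQ$ is then at least $0.8$ if $\epsilon_j=1$, and at most $0.1$ otherwise. Hence $\zeta$ determines $\epsilon_j$.
\end{proof}

We now show that permutations of labels already use up all the room in $G$, leaving none for these exponentially many elements.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $m$ be large and $n$ much larger. Take a maximal $m$-separated set $z_1,\dots,z_J$ in $B(n)\subset K$, and put
\[
I_j=q^{-1}\Big(B(z_j,m)\setminus\bigcup_{i<j}B(z_i,m)\Big),\qquad N_j=|I_j|,\qquad T=\sum_jN_j .
\]
Then $T$ is comparable to $|B(n)|$, and $J\le CT/m^D$.

A transposition supported over $B(m)$ has length at most $Cm$ in $\jug{r'}{K}$, as one sees by carrying a label along a geodesic. So the same bound holds for $3$-cycles in the index two subgroup $\falt{I}\rtimes K$. Hence every element of $\prod_j\mathsf{Alt}(I_j)$ has a lift to $\La$ of length at most $CmT$, obtained by visiting the blocks in turn. Multiply these lifts by the elements of Lemma~\ref{lem:entropy}. For large $m$, we obtain a set $\mathcal P\subset\La$ with
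\begin{equation}\label{eq:lower}
|\mathcal P|\ge \exp(\delta'T)\prod_jN_j!,
\end{equation}
where $\delta'>0$ does not depend on $m$. Its elements preserve each $I_j$. They are given by words of length at most $CmT$ whose prefixes project into $B(n+Cm)$, and whose inverses of prefixes act as translations outside $q^{-1}(B(n+Cm))$.

Let $\gamma$ be uniform in $\mathcal P$ and write $c'(y,\gamma)=\sigma h$. Put $U_j=\Psi_y^{-1}(I_j)$. For a constant $A$ to be chosen, let $Q_j=B(\pi c'(y,z_j),2Am)\times[r]$. Call $v\in U_j$ \textit{stray} if $\sigma^{-1}v\notin Q_j$. Let $\varepsilon_m$ denote quantities that tend to $0$ when $n\to\infty$ and then $m\to\infty$, with $A$ fixed. The following bounds hold in expectation.
\begin{enumerate}[label=(\alph*)]
\item \emph{The length of $\sigma h$ is at most $CmT$.} This is integrability.

\item \emph{The permutation $\sigma$ moves $o(T)$ points outside $\bigcup U_j$, as $n\to\infty$ with $m$ fixed.} Indeed, those corresponding to labels outside $q^{-1}(B(n+Cm+R))$ contribute at most $CmT\sum_{|q(a)|\ge R}e(a)$, and there are $o(T)$ others.

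\item \emph{At most $\varepsilon_mT$ edges of $V$ leave the sets $\sigma^{-1}U_j$.} These correspond to the edges of $\gra_{y\gamma}$ leaving the sets $I_j$. Up to $o(T)$ edges, we may use $\gra^0_{y\gamma}$ instead. This graph has bounded degree and a $K$-invariant law, so the lengths of its edges are tight. The bound follows because balls are F\o lner and $J\le CT/m^D$.

\item \emph{There are at most $(C/A+\varepsilon_m)T$ stray points.} By (a), at most $CT/A$ points are moved by more than $Am$. Moreover, by Lemma~\ref{lem:leafcoupling},
\[
(\Psi_yb(y))^{-1}(k,i)=\pi c'(y,k)\cdot(\Psi_{yk}b(yk))^{-1}(1,i)
\]
is near $\pi c'(y,k)$, and it equals $\Psi_y^{-1}(k,i)$ with finitely many exceptions. Finally, $\E\,d(\pi c'(y,k),\pi c'(y,z_j))\le Cm$ for $k\in B(z_j,m)$.
\end{enumerate}

With probability at least $1/2$, all four bounds hold up to a factor $8$. For fixed $y$, we count the elements $\sigma h$ that satisfy them.

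By (a), (b) and Lemma~\ref{lem:count}, there are $\exp(o(T))$ choices for $h$ and for the restriction of $\sigma^{-1}$ to the complement of $\bigcup U_j$. Each set $\sigma^{-1}U_j\cap Q_j$ is determined by its edge boundary in the connected graph $Q_j$ and by one further bit. The $Q_j$ have at most $CA^DT$ edges in total. By (c), there are $\exp(\varepsilon_mT)$ choices for all these sets.

Suppose that there are $t$ stray points, with $t_j$ of them in $U_j$. By (a) and Lemma~\ref{lem:count}, they and their images can be chosen in at most $\binom Tt(CmT/t)^{Dt}$ ways. The other points of $U_j$ are sent injectively into a known set of size at most $N_j$, in at most $N_j!/t_j!$ ways. By the multinomial theorem, $\prod_jt_j!\ge(t/(eJ))^t$. Since $J\le CT/m^D$, the powers of $m$ cancel, and these last choices number at most
\[
(CT/t)^{(D+2)t}\prod_jN_j!,
\]
with $C$ independent of $A$ and $m$.

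By (d), we can choose $A$, and then $m$, so that the total count is at most $\exp(\delta'T/2)\prod_jN_j!$ for all large $n$. By~\eqref{eq:lower}, this is $o(|\mathcal P|)$. This contradicts~\eqref{eq:proper} for the proper cocycle $c'$.

So $\ker\rho$ is finite. Together with Propositions~\ref{prop:structure} and~\ref{prop:alt} and with~\eqref{eq:upper}, this proves Theorem~\ref{thm:main}, with $N=\rho(\ker\theta)$.
\end{proof}

\section{Applications}\label{sec:appl}

The group $\falt{I}$ is simple and has trivial centralizer in $\sym{I}$. So in any group between $\falt{I}$ and $\sym{I}$, it is the least non-trivial normal subgroup, and it lies in every finite index subgroup.

\begin{proof}[Proof of Corollary~\ref{cor:types}]
Let $\La$ be $\ld^1$ measure equivalent to $\jug{r}{H}$. By Theorem~\ref{thm:main}, it is neither torsion-free nor virtually solvable. If it were residually finite, a finite index subgroup would meet $\ker\rho$ trivially and would contain a copy of $\falt{I}$, which is absurd.

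The remaining groups in the statement, when infinite, have no non-trivial finite normal subgroup. So $\rho$ would be injective. A wreath product or a lampdesigner has a normal subgroup $\bigoplus_BA$ whose infinitely many factors are permuted transitively. It would contain $\falt{I}$. This simple normal subgroup would then project injectively to every factor, which is impossible in a direct sum.

In a lampcloner, the least non-trivial normal subgroup is the finitary special linear group, so it would be $\falt{I}$. The transvections along a fixed line form an infinite subgroup whose non-trivial elements are all conjugate, so they would have supports of one size. But an infinite subgroup of $\fsym{I}$ has elements of arbitrarily large support. Indeed, a random element of a finite subgroup moves on average at least half of the points moved by that subgroup.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
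Apply Theorem~\ref{thm:main} to $\La=\jug{r_2}{H'}$. Then $H'$ is infinite, $\rho$ is injective, and it maps $\falt{H'\times[r_2]}$ onto $\falt{I}$. Such an isomorphism is induced by a bijection of the underlying sets~\cite[Section~8.2]{DM96}. So $H_1=H'\cap\La_1$ acts freely on $I$ with finitely many orbits.

By~\eqref{eq:near}, a finitely generated subgroup of $H_1\cap\ker\theta$ preserves some fibre of $q$, so it has order at most $r'$. Thus $\theta|_{H_1}$ has finite kernel. Also $H_1$ preserves $q^{-1}(\theta(H_1)k)$ for all but finitely many cosets $\theta(H_1)k$. So $\theta(H_1)$ has finite index in $K$. Hence $H'$ has polynomial growth and is $\ld^p$ measure equivalent to $H$. Their Carnot groups are isomorphic by the theorems of Austin~\cite{Aus16} and Pansu~\cite{Pan89}.

Conversely, finitely generated virtually nilpotent groups with isomorphic Carnot groups are $\ld^1$ orbit equivalent~\cite{DLIT25}. Apply this to $H\times\Z/r_1\Z$ and $H'\times\Z/r_2\Z$. Their lampshufflers are $\ld^1$ orbit equivalent by the stability theorem of~\cite{CD26}, and they contain the two lampjugglers with finite index.
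\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $I=\Z^d\times[2]$, and let $f$ exchange $(k,1)$ and $(k,2)$ for every $k$ in the half-line $\N e_1$. Let $\La\leqslant\sym{I}$ be generated by $f$ and $\jug{2}{\Z^d}$. Let $\mathcal M$ be the $\mathbb F_2$-span of the translates of the indicator of $\N e_1$. The map
\[
\partial\beta(k)=\beta(k)+\beta(k-e_1)
\]
is a bijection from $\mathcal M$ to the finitely supported functions $\Z^d\to\mathbb F_2$.

Order $I$ linearly with $(k,1)<(k,2)$. An element $\nu h\in\La$ is described by its cursor $h$, the unordered pairs $\nu(\{k\}\times[2])$, and the function $\beta$ which equals $1$ at $k$ when $\nu(k,1)>\nu(k,2)$. The pairs form an arbitrary finite perturbation of the initial ones, and $\beta$ is an arbitrary element of $\mathcal M$. The subgroup $\jug{2}{\Z^d}$ corresponds to finitely supported $\beta$.

Replacing $\beta$ by $\partial\beta$ is therefore a bijection $\La\to\jug{2}{\Z^d}$. A generator of $\La$ changes the pairs and $\partial\beta$ only within distance $2$ of the cursor. Conversely, any such local change is realized by a local permutation and boundedly many conjugates of $f$ by short translations. So the bijection is bi-Lipschitz. Since $\jug{2}{\Z^d}$ has index two in $\shuf{\Z^d}$, the group $\La$ is quasi-isometric to $\shuf{\Z^d}$.

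The quotient $\La/\fsym{I}\cong(\Z/2\Z\wr\Z^{d-1})\times\Z$ has exponential growth. By Corollary~\ref{cor:class}, a lampjuggler quasi-isometric to $\La$ has polynomial growth modulo its alternating group. The remark opening this section then shows that the two groups cannot be isomorphic up to finite index and finite kernel.
\end{proof}

\section{Comments and questions}\label{sec:questions}

Our arguments need $H$ not to be virtually cyclic, both for the estimate~\eqref{eq:tour} and for the diverging paths of Section~\ref{sec:taut}. They do not treat the pair $\shuf{\Z}$ and $\Z\wr\Z$ singled out in~\cite{CD26}, only its analogues in higher dimension. Polynomial growth is used in the counting arguments and in the construction of the drift.

\begin{question}
Let $H$ be any one-ended amenable group. Must a group $\ld^1$ measure equivalent to $\shuf{H}$ have, modulo a finite kernel, a normal subgroup isomorphic to $\falt{\N}$?
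\end{question}

In Theorem~\ref{thm:main}, the quotient $N/\falt{I}$ is locally finite of finite exponent. Proposition~\ref{prop:example} shows that it can be infinite. We do not know the exact list of possibilities.

\begin{question}
Which of the groups $N\rtimes K$ of Theorem~\ref{thm:main} are $\ld^1$ measure equivalent, or quasi-isometric, to a lampjuggler?
\end{question}

\begin{thebibliography}{DKLMT22}\small
\bibitem[Ab\'e05]{Abe05} M.~Ab\'ert, Group laws and free subgroups in topological groups, \textit{Bull. London Math. Soc.} 37 (2005).
\bibitem[AFP16]{AFP16} N.~Ackerman, C.~Freer and R.~Patel, Invariant measures concentrated on countable structures, \textit{Forum Math. Sigma} 4 (2016).
\bibitem[Aus16]{Aus16} T.~Austin, Integrable measure equivalence for groups of polynomial growth, with an appendix by L.~Bowen, \textit{Groups Geom. Dyn.} 10 (2016).
\bibitem[BFS13]{BFS13} U.~Bader, A.~Furman and R.~Sauer, Integrable measure equivalence and rigidity of hyperbolic lattices, \textit{Invent. Math.} 194 (2013).
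\bibitem[Bou02]{Bou02} J.~Bourgain, On the distribution of the Fourier spectrum of Boolean functions, \textit{Israel J. Math.} 131 (2002).
\bibitem[CD26]{CD26} C.~Correia and V.~Dumoncel, On quantitative orbit equivalence for lamplighter-like groups, arXiv:2604.14945.
\bibitem[DKLMT22]{DKLMT22} T.~Delabie, J.~Koivisto, F.~Le~Ma\^itre and R.~Tessera, Quantitative measure equivalence between amenable groups, \textit{Ann. H. Lebesgue} 5 (2022).
\bibitem[DLIT25]{DLIT25} T.~Delabie, C.~Llosa Isenrich and R.~Tessera, $L^p$ measure equivalence of nilpotent groups, arXiv:2505.17865.
\bibitem[DM96]{DM96} J.~D.~Dixon and B.~Mortimer, \textit{Permutation groups}, Springer, 1996.
\bibitem[Dyu00]{Dyu00} A.~Dyubina, Instability of the virtual solvability and the property of being virtually torsion-free for quasi-isometric groups, \textit{Int. Math. Res. Not.} (2000).
\bibitem[Fur99]{Fur99} A.~Furman, Gromov's measure equivalence and rigidity of higher rank lattices, \textit{Ann. of Math.} 150 (1999).
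\bibitem[GT24]{GT24} A.~Genevois and R.~Tessera, Lamplighter-like geometry of groups, arXiv:2401.13520.
\bibitem[Gro81]{Gro81} M.~Gromov, Groups of polynomial growth and expanding maps, \textit{Publ. Math. IH\'ES} 53 (1981).
\bibitem[Gui73]{Gui73} Y.~Guivarc'h, Croissance polynomiale et p\'eriodes des fonctions harmoniques, \textit{Bull. Soc. Math. France} 101 (1973).
\bibitem[KKL88]{KKL88} J.~Kahn, G.~Kalai and N.~Linial, The influence of variables on Boolean functions, \textit{Proc. 29th FOCS} (1988).
\bibitem[Kid10]{Kid10} Y.~Kida, Measure equivalence rigidity of the mapping class group, \textit{Ann. of Math.} 171 (2010).
\bibitem[Los87]{Los87} V.~Losert, On the structure of groups with polynomial growth, \textit{Math. Z.} 195 (1987).
\bibitem[O'D14]{OD14} R.~O'Donnell, \textit{Analysis of Boolean functions}, Cambridge University Press, 2014.
\bibitem[OW80]{OW80} D.~Ornstein and B.~Weiss, Ergodic theory of amenable group actions I, \textit{Bull. Amer. Math. Soc.} 2 (1980).
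\bibitem[Pan83]{Pan83} P.~Pansu, Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es, \textit{Ergodic Theory Dynam. Systems} 3 (1983).
\bibitem[Pan89]{Pan89} P.~Pansu, M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un, \textit{Ann. of Math.} 129 (1989).
\bibitem[Sha04]{Sha04} Y.~Shalom, Harmonic analysis, cohomology, and the large-scale geometry of amenable groups, \textit{Acta Math.} 192 (2004).
\bibitem[Tro85]{Tro85} V.~I.~Trofimov, Graphs with polynomial growth, \textit{Math. USSR-Sb.} 51 (1985).
\end{thebibliography}

\end{document}
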